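\documentclass[journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cone}{C_{\mathrm{one}}}
\newcommand{\Ctwo}{C_{\mathrm{two}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Price of a Missing Feedback Link\\in the Gaussian Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the two-user Gaussian multiple-access channel with feedback to both encoders was found by Ozarow. When only one encoder has feedback, his region is an outer bound, and it has not been known whether the second link is needed. In this paper, we show that it is: for all powers $P_1,P_2>0$, the sum capacity with one link is strictly smaller than with two. We also determine the loss at high power. With unit noise variance and $P_2/P_1$ fixed, it equals $(1+o(1))/(8\sqrt{P_1P_2})$ nats. The achievability uses a block-Markov scheme, in which the informed encoder bins its received signal and transmits coherently with a codeword that it has not decoded. The converses apply to arbitrary nonlinear codes.
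\end{abstract}

\section{Introduction}
The capacity region of the Gaussian multiple-access channel (MAC) with feedback is achieved in \cite{Oza84} by a linear scheme. Each encoder repeatedly sends the error in the decoder's estimate of its message. The two errors are correlated, so the inputs add coherently. Both encoders need the feedback to compute these errors.

Suppose now that only encoder~2 sees the channel output. Cooperation is still possible, because encoder~2 can subtract its own input and obtain a noisy copy of the other input. If it decodes this copy, the Cover--Leung region \cite{CL81} is achieved \cite{Car82,WM83}. Van der Meulen \cite{vdM87} asked whether that region is the capacity region, and Lapidoth and Wigger \cite{LW10} showed that for some powers it is not. The opposite question, whether one link can do everything that two links can, has to our knowledge remained open.

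The first contribution of this paper is a negative answer for all powers: one link never achieves Ozarow's sum capacity. The proof turns encoder~2 of a given code into a predictor of the input of encoder~1. If the code were to approach Ozarow's sum capacity, this predictor would be too accurate for encoder~1 to carry its rate.

The second contribution is the exact leading term of the loss at high power. The scheme that attains it resembles the cooperative-bin-forward scheme of Kolte, \"Ozg\"ur and Permuter \cite{KOP15}. They observed, for channels with deterministic cribbing links, that two nodes can cooperate by agreeing on a bin index of the cribbed signal, and leave the rest to a decoder that works backward. In our scheme the encoders agree on a bin index across a noisy link. Each then forwards the offset of its own version of the signal from the codeword of that bin. For $P_1=P_2=P$, the Cover--Leung scheme falls short of Ozarow's sum capacity by about $1/(4\sqrt P)$ nats. The new scheme falls short by about $1/(8P)$, and we prove that no code improves the constant $1/8$.

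\subsection*{Related Work}
Schemes for one-sided feedback based on Schalkwijk--Kailath coding \cite{SK66} were given in \cite{WMS83} and \cite{LW10}; the latter is the work closest to ours. Outer bounds for imperfect feedback were derived in \cite{GK06,TU11} from dependence balance \cite{HW89}, a method extended further in \cite{GoK}. The Gaussian bound in \cite{TU11} depends on the two feedback noise variances only through their harmonic mean, so it does not distinguish one perfect link from two. Other forms of restricted feedback for the MAC are compared in \cite{KEL23,KLE25}.

Cooperative binning was combined with look-ahead encoding in \cite{GPSO17}, and our encoder~1 also looks ahead. Amplifying the offset from a nearby codeword is related to chaotic analog codes \cite{CW98} and to modulo feedback schemes \cite{BS17}. The message of encoder~2 is carried by a Schalkwijk--Kailath recursion. The converses use auxiliary receivers, in the spirit of \cite{GN22}. Their other ingredients are classical: Hermite expansions \cite{Jan97}, M\"obius transforms of contractions, the Hatsell--Nolte identity \cite{HN71}, and sample splitting as used in statistics.

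\subsection*{Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} illustrates them for equal powers. Sections~\ref{sec:ach}--\ref{sec:high} contain the proofs, and Section~\ref{sec:conc} lists some open problems.

\section{System Model}\label{sec:model}
Logarithms are natural. The channel is
$$Y_i=X_{1i}+X_{2i}+Z_i,$$
with i.i.d.\ standard Gaussian noise. The messages $M_1,M_2$ are independent, uniform on finite sets, and independent of the noise. A code of length $n$ consists of encoding functions
$$X_{1i}=x_{1i}(M_1),\qquad X_{2i}=x_{2i}(M_2,Y^{i-1}),\qquad 1\le i\le n,$$
satisfying $\frac1n\sum_i\E X_{ki}^2\le P_k$, and a decoder that estimates $(M_1,M_2)$ from $Y^n$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability. We write $\Cone$ for its largest sum rate, and $\Ctwo$ for the largest sum rate when $X_{1i}$ may also depend on $Y^{i-1}$.

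We call $W_i=Y_i-X_{2i}=X_{1i}+Z_i$ the \emph{cribbed signal}. By induction on $i$, the input $X_{2i}$ is a function of $(M_2,W^{i-1})$.

For random vectors in $\mathbb R^n$ and random $n\times n$ matrices, let
$$\ip{U}{U'}=\tfrac1n\E[U\tp U'],\qquad \ip{A}{A'}=\tfrac1n\E\tr(A\tp A'),$$
and let $\|\cdot\|$ denote the associated norms. The Euclidean norm is $|\cdot|$. If $N$ is a standard Gaussian vector independent of $(A,A')$, then $\ip{AN}{A'N}=\ip{A}{A'}$. A \emph{contraction} is a matrix of operator norm at most one. Multiplication by a random contraction never increases $\|\cdot\|$, whatever the dependence between the factors. A vector or matrix is \emph{predictable from} $V$ if its $i$th entry or row is a function of $V^{i-1}$, for every $i$.

\section{Main Results}\label{sec:main}
Let $\sigma(\rho)^2=1+P_1+P_2+2\rho\sqrt{P_1P_2}$. Let $\rho^*\in(0,1)$ be the unique solution of
$$\sigma(\rho)^2=\big(1+P_1(1-\rho^2)\big)\big(1+P_2(1-\rho^2)\big),$$
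and put $\kappa_k=\sqrt{1+P_k(1-\rho^{*2})}$. We first recall Ozarow's result.

\begin{thm}[\cite{Oza84}]\label{thm:oz}
With feedback to both encoders, the capacity region is the union over $\rho\in[0,1]$ of the rate pairs satisfying
$$R_k\le\tfrac12\log\big(1+P_k(1-\rho^2)\big),\quad k=1,2,\qquad R_1+R_2\le\log\sigma(\rho).$$
In particular, $\Ctwo=\log\sigma(\rho^*)$, and the only pair with this sum rate is $(\log\kappa_1,\log\kappa_2)$.
\end{thm}

The next theorem gives the sum rate achieved by our scheme with one link.

\begin{thm}\label{thm:ach}
For $\rho\in(0,1)$ and $p\in(-1,1)$, let
$$a=\rho\sqrt{P_2/P_1},\qquad \gamma=\sqrt{P_2(1-\rho^2)(1-p^2)},\qquad \beta=p+\gamma/a,\qquad \mu=\gamma-p.$$
If $\beta>1$ and $\mu>1$, then
\begin{equation}\label{eq:ach}
\Cone\ge\min\left\{\log\sigma(\rho),\ \frac12\log\frac{\beta^2(1+P_1)}{P_1+\beta^2}+\log\mu\right\}.
\end{equation}
\end{thm}

The following theorem shows that no scheme closes the gap to Theorem~\ref{thm:oz}.

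\begin{thm}\label{thm:strict}
For all $P_1,P_2>0$, we have $\Cone<\Ctwo$.
\end{thm}

The last theorem determines the gap at high power.

\begin{thm}\label{thm:high}
As $P_1,P_2\to\infty$ with $P_2/P_1$ fixed,
$$\Cone=\Ctwo-\frac{1+o(1)}{8\sqrt{P_1P_2}},$$
and this expansion is achieved by the scheme of Theorem~\ref{thm:ach}.
\end{thm}

The leading term is symmetric in the powers. To this order, it does not matter whether the link goes to the stronger or the weaker encoder.

\section{Illustrative Example}\label{sec:ex}
Take $P_1=P_2=P$ and $p=0$. Communication is in blocks, and $\mathbb R^n$ is partitioned into bins. Bin $l$ has a codeword $u(l)$ and an orthogonal matrix $O(l)$. After block $b$, encoder~2 finds the bin $l_b$ containing $W_b=X_{1,b}+Z_b$. The code is built so that encoder~1 knows $l_b$ with high probability. The next inputs are
\begin{align*}
X_{1,b+1}&=\beta\,O(l_b)\tp\big(X_{1,b}-u(l_b)\big),\\
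X_{2,b+1}&=\rho\beta\,O(l_b)\tp\big(W_b-u(l_b)\big)=\rho X_{1,b+1}+\gamma\,O(l_b)\tp Z_b .
\end{align*}
They have correlation $\rho$.

As in the stateless relay channel of \cite{KOP15}, the bin index can be read as a piece of the message. Here, however, $X_{1,b+1}$ is determined by $l_{b+1},l_{b+2},\dots$, none of which encoder~2 has identified. The whole coherent gain comes from the undecoded part of the signal.

The bound \eqref{eq:ach} becomes
$$\tfrac12\log\min\big\{1+2P(1+\rho),\ P(1+P)(1-\rho^2)^2\big\}.$$
In the Cover--Leung sum rate, the second entry is $(1+P(1-\rho))^2$. For $P=10$, the Cover--Leung sum rate is about $1.729$, the choice $\rho=0.664$ above gives $1.767$, and $\Ctwo\approx1.781$.

The example also suggests why some loss remains. Suppose that $X_2\approx X_1+FZ$, with $F$ strictly lower triangular. For $R_2$ to be maximal, $(I+F)Z$ should be white. For $R_1$ to be maximal, the prediction residual $W-X_2\approx(I-F)Z$ should be white. But the two covariance matrices differ by $2(F+F\tp)$. This is only intuition, since in a general code $X_2$ is nonlinear in $Z$ and $F$ depends on $M_1$. The proofs below deal with both points.

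\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}
The scheme is that of Section~\ref{sec:ex}, with one more term in the recursion of encoder~2. The message $M_1$ determines the sequence of bins, and $M_2$ determines the initial value of that recursion.

\subsection*{Proof:}
Write $q=P_2(1-\rho^2)$, $\sigma=\sigma(\rho)$ and $h=p+\gamma/q$. Direct calculation gives
\begin{equation}\label{eq:ident}
a^2P_1+q=P_2,\qquad (1+a)^2P_1+q+1=\sigma^2,\qquad 1+q-h^2q=\mu^2 .
\end{equation}
In particular $\mu<\sigma$. Fix positive rates satisfying
\begin{equation}\label{eq:rates}
R_1<\frac12\log\frac{\beta^2(1+P_1)}{P_1+\beta^2},\qquad R_1<\log\frac\sigma\mu,\qquad R_2<\log\mu .
\end{equation}
We use $J$ preamble blocks, $B$ main blocks and one silent block, each of length $n$, where $B>J>a^2/q$. We choose $J$ large, then $B$ large, and finally let $n\to\infty$.

\subsubsection*{Codebook Generation}
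All of the following are drawn independently.
\begin{itemize}
\item[-] \emph{Cooperation codewords.} For $b\in[1:B]$ and $l\in[1:\lceil e^{nR_1}\rceil]$, draw $u_b(l)\sim\mathcal N(0,P_1(1-\beta^{-2})I)$ and a Haar orthogonal matrix $O_b(l)$. Also draw a terminal vector $X_{1,B+1}\sim\mathcal N(0,P_1I)$.
\item[-] \emph{Initial codewords.} For $m_2\in[1:\lceil e^{nBR_2}\rceil]$, draw $v(m_2)\sim\mathcal N(0,(q-a^2/J)I)$.
\item[-] \emph{Binning.} For $w\in\mathbb R^n$, let $\mathsf{bin}_b(w)$ be the index $l$ for which $u_b(l)$ makes the smallest angle with $w$.
\end{itemize}

\subsubsection*{Encoding}
Write $M_1=(l_1,\dots,l_{B-J})$, and set $l_b=1$ for $b>B-J$. Before transmission, encoder~1 computes
\begin{equation}\label{eq:x1}
X_{1,b}=u_b(l_b)+\beta^{-1}O_b(l_b)X_{1,b+1},\qquad b=B,\dots,1 .
\end{equation}
It sends $X_{1,1}$ in every preamble block and $X_{1,b}$ in main block $b$.

Encoder~2 is silent during the preamble. The average of the preamble outputs is $X_{1,1}+\bar Z$, with $\bar Z\sim\mathcal N(0,I/J)$. In the first main block, encoder~2 sends $X_{2,1}=a(X_{1,1}+\bar Z)+v(M_2)$. After block $b$, it computes $\tilde l_b=\mathsf{bin}_b(W_b)$ and
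$$X_{2,b+1}=O_b(\tilde l_b)\tp\big(pX_{2,b}+\gamma W_b-a\beta u_b(\tilde l_b)\big).$$
The vectors with index $B+1$ are not sent. An encoder falls silent if its next symbol would take its total energy above $n(B+J+1)P_k$. Thus every codebook meets the power constraints.

Let $D_b=X_{2,b}-aX_{1,b}$. If $\tilde l_b=l_b$, then \eqref{eq:x1} and $a\beta=pa+\gamma$ give
\begin{equation}\label{eq:Dfwd}
O_b(l_b)D_{b+1}=pD_b+\gamma Z_b .
\end{equation}
Since $Y_b=(1+a)X_{1,b}+D_b+Z_b$, this can be rewritten as
\begin{equation}\label{eq:Dback}
D_b=\mu^{-1}\big[\gamma\big(Y_b-(1+a)X_{1,b}\big)-O_b(l_b)D_{b+1}\big].
\end{equation}

\subsubsection*{Decoding}
The decoder starts from $\hat X_{1,B+1}=X_{1,B+1}$ and $\hat D_{B+1}=0$. For $b=B,\dots,1$, it takes two steps.
\begin{itemize}
\item[(1)] If $b>B-J$, it sets $\hat l_b=1$. Otherwise $\hat l_b$ is the index $l$ for which
$$A_b(l)=(1+a)u_b(l)+O_b(l)\big[(1+a)\beta^{-1}\hat X_{1,b+1}+h\hat D_{b+1}\big]$$
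makes the smallest angle with $Y_b$.
\item[(2)] It computes $\hat X_{1,b}$ and $\hat D_b$ from \eqref{eq:x1} and \eqref{eq:Dback}, using its estimates in place of the true values.
\end{itemize}
It then recovers $\bar Z$ from the preamble and $\hat X_{1,1}$. It outputs the unique $m_2$ for which $v(m_2)$ lies within distance $\mu^{-B}\sqrt{2nq}$ of $\hat D_1-a\bar Z$.

\subsubsection*{Probability of Error}
Fix the messages. Consider the ideal system in which encoder~2 and the decoder always continue with the true $l_b$, and no encoder falls silent. The actual system agrees with it up to the first wrong decision or energy overflow. So it suffices to bound these events in the ideal system.

Condition on the matrices $O_b(l_b)$, and multiply all vectors of block $b$ by $O_1(l_1)\cdots O_{b-1}(l_{b-1})$. This removes the matrices from \eqref{eq:x1} and \eqref{eq:Dfwd}, and the $n$ coordinates become i.i.d.\ copies of one scalar Gaussian system. In that system $X_{1,b}$, $D_b$ and $Z_b$ are independent, with variances $P_1$, $q$ and $1$. By the law of large numbers, normalized inner products within a block converge in probability to the corresponding covariances. By \eqref{eq:ident}, an energy overflow has vanishing probability.

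For the remaining events, recall that an isotropic random vector makes cosine at least $x\in(0,1)$ with an independent vector with probability at most $(1-x^2)^{(n-1)/2}$.

\subsubsection*{Event $(a)$: $\mathsf{bin}_b(W_b)\ne l_b$}
The cosine between $W_b$ and $u_b(l_b)$ converges to the positive number $x$ with
$$1-x^2=\frac{P_1+\beta^2}{\beta^2(1+P_1)}.$$
The other codewords are isotropic and independent of $W_b$. By the union bound and the first condition in \eqref{eq:rates}, this event has vanishing probability.

\subsubsection*{Event $(b)$: $\hat l_b\neq l_b$, where $b\le B-J$}
If $\hat D_{b+1}$ were equal to $D_{b+1}$, then $A_b(l_b)$ would equal $(1+a)X_{1,b}+h(pD_b+\gamma Z_b)$. In the scalar system, this is the conditional mean of $Y_b$ given $X_{1,b}$ and $pD_b+\gamma Z_b$. By \eqref{eq:ident}, its error variance is $\mu^2$. Its cosine with $Y_b$ therefore converges to $\sqrt{1-\mu^2/\sigma^2}$.

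By \eqref{eq:Dback},
\begin{equation}\label{eq:Derr}
|\hat D_b-D_b|=\mu^{-(B+1-b)}|D_{B+1}| .
\end{equation}
Hence, with probability tending to one, using $\hat D_{b+1}$ changes the cosine by $O(\mu^{-J})$, with a constant independent of $B$ and $J$. For $l\ne l_b$, the pair $(u_b(l),O_b(l))$ is independent of the ideal system, so $A_b(l)$ is isotropic given that system. By the second condition in \eqref{eq:rates}, this event has vanishing probability once $J$ is large enough.

\subsubsection*{Event $(c)$: $\hat M_2\ne M_2$}
We have $D_1=a\bar Z+v(M_2)$. By \eqref{eq:Derr}, the true codeword passes the distance test with probability tending to one. Every other codeword is independent of $\hat D_1-a\bar Z$. Multiplying its maximal density by the volume of the ball, we see that it passes with probability at most
$$\left(\frac{2eq\,\mu^{-2B}}{q-a^2/J}\right)^{n/2}.$$
By the third condition in \eqref{eq:rates}, this event has vanishing probability once $B$ is large enough.

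Hence some sequence of deterministic codebooks has vanishing error probability. Its rates are $\frac{B-J}{B+J+1}R_1$ and $\frac{B}{B+J+1}R_2$. Letting $B\to\infty$ and taking the supremum of $R_1+R_2$ subject to \eqref{eq:rates} gives \eqref{eq:ach}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}
We begin with two lemmas that hold for every code and are used again in the next section. The first bounds the rates by prediction errors. The second shows that an observer whose noise is weaker than that of encoder~2 can estimate how encoder~2 responds to the noise.

Fix a code. Write $X=X_1^n$, and write $X_2,Y,W,Z$ for the other length-$n$ vectors. Define $s_1,s_2$ by
$$\tfrac12\log(1+s_k)=\tfrac1nI(M_k;Y).$$
By Fano's inequality, for any pair in the capacity region there are codes whose two information rates are, in the limit, at least the rates of that pair. Decompose the second input as
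$$X_2=\bar X+D,\qquad D=FZ+G,\qquad\text{where}\quad \bar X=\E[X_2|X],\quad F=\E[X_2Z\tp|X].$$
By causality, $F$ is strictly lower triangular. Also $\E[G|X]=0$ and $\E[GZ\tp|X]=0$. Put
$$\chi=\|G\|^2,\qquad q=\|D\|^2=\|F\|^2+\chi .$$
Let $(Z_t)_{0\le t\le1}$ be a standard Brownian motion in $\mathbb R^n$ that ends at $Z$ and is independent of the messages. Let $V_t=X+Z_t$, with entries $V_{t,i}$. Then $V_1=W$.

\begin{lem}\label{lem:rates}
\leavevmode
\begin{itemize}
\item[(a)] $(1+s_1)(1+s_2)\le1+\|X+X_2\|^2$.
\item[(b)] Let $0<t\le1$ and $\nu_i^2=\Var(V_{t,i}|V_t^{i-1})$. Then $\log(1+s_1)\le\frac1n\sum_i\E\log(\nu_i^2/t)$. Consequently $s_1\le\|X-\hat X\|^2/t$ whenever each $\hat X_i$ is a function of $V_t^{i-1}$ and of randomness independent of $(X,V_t)$.
\item[(c)] $1+s_2\le\|(I-A)(Z+D)\|^2$ for every strictly lower triangular matrix $A$ that is a function of $X$. In particular $s_2\le q$.
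\end{itemize}
\end{lem}

\begin{proof}
For (a), independence of the messages gives $I(M_1;Y)+I(M_2;Y)\le I(M_1,M_2;Y)=h(Y)-h(Z)$. Now use the Gaussian maximum-entropy bound and $\|Y\|^2=1+\|X+X_2\|^2$.

For (b), $Y$ is a function of $V_t$ and of $(M_2,Z-Z_t)$, which is independent of $(M_1,V_t)$. Thus
$$I(M_1;Y)\le I(X;V_t)=\sum_ih(V_{t,i}|V_t^{i-1})-\tfrac n2\log(2\pi et)\le\tfrac12\sum_i\E\log(\nu_i^2/t).$$
The second claim follows from Jensen's inequality and $\E\nu_i^2\le t+\E(X_i-\hat X_i)^2$.

For (c), we have $I(M_2;Y)\le I(M_2;Y|X)=h(Z+D|X)-h(Z)$. Multiplying $Z+D$ by $I-A$, which has determinant one, leaves this entropy unchanged. Apply the maximum-entropy bound. For $A=0$, note that $\|Z+D\|^2=1+q$.
\end{proof}

We will use the following consequence of $\log x\le x-1$:
\begin{equation}\label{eq:elem}
(y-\kappa)^2\le y^2-\kappa^2-\kappa^2\log(y^2/\kappa^2),\qquad y,\kappa>0 .
\end{equation}

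\begin{lem}\label{lem:est}
Let $0<t<1$.
\begin{itemize}
\item[(a)] The vector $m_t=\E[X_2|V_t]$ is predictable from $V_t$, and
$$m_t=\bar X+FZ_t+G_t,\qquad\|G_t\|^2\le t^2\chi .$$
Here $\E[G_t|X]=0$ and $\E[G_tZ_{t'}\tp|X]=0$ for all $t'\in[0,1]$.
\item[(b)] For $\kappa>0$, define
$$\omega=\Big(1+q-\kappa^2-\kappa^2\log\frac{1+s_2}{\kappa^2}\Big)^{1/2},\qquad\zeta=\omega+3\sqrt{\frac{t\chi}{1-t}} .$$
There is a lower triangular contraction $Q$, predictable from $V_t$, such that
$$\|\kappa Q-I-F\|\le\zeta,\qquad\frac1n\sum_i\Pr\big(|Q_{ii}|>2/\kappa\big)\le\frac{4\zeta^2}{\kappa^2}.$$
\end{itemize}
\end{lem}

\begin{proof}
The number $\omega$ is real by \eqref{eq:elem} and $s_2\le q$. Write $X_2=\phi(M_2,W)$ and $Z^+=Z-Z_t$. For almost every $v$, the following are finite:
\begin{gather*}
m(v)=\E\,\phi(M_2,v+Z^+),\qquad
\hat F(v)=\frac{\E[\phi(M_2,v+Z^+)(Z^+)\tp]}{1-t},\\
K(v)=\frac{\Cov\big(Z^++\phi(M_2,v+Z^+)\big)}{1-t}.
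\end{gather*}
The matrix $\hat F$ is strictly lower triangular. Entry $i$ of $m$, row $i$ of $\hat F$ and the leading $i\times i$ block of $K$ depend only on $v^{i-1}$. From now on we evaluate all three at $v=V_t$. Then $m_t=m(V_t)=\E[X_2|X,Z_t]$, so $G_t=\E[G|X,Z_t]$.

For each value of $X$, expand $\E[G|X,Z]$ in Hermite polynomials of $Z$. This gives $\sum_{k\ge2}f_k$, where $f_k$ has degree $k$ and $\sum_k\|f_k\|^2\le\chi$. By the Hermite addition formula, $f_k$ is a sum of parts of degree $j$ in $Z^+$ and degree $k-j$ in $Z_t$. All these parts are orthogonal, and the part with index $j$ has squared norm $\binom kj(1-t)^jt^{k-j}\|f_k\|^2$.

The parts with $j=0$ sum to $G_t$. So $\|G_t\|^2\le t^2\chi$, and $G_t$ has no terms of degree $0$ or $1$ in $Z_t$. Since $\E[Z_{t'}|X,Z_t]$ is a multiple of $Z_t$, this proves (a).

The parts with $j=1$ sum to $(\hat F-F)Z^+$. Using $(k-1)t^{k-2}\le1/(1-t)$, we get
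\begin{equation}\label{eq:Fhat}
\|\hat F-F\|^2=\sum_{k\ge2}kt^{k-1}\|f_k\|^2\le\frac{2t\chi}{1-t}.
\end{equation}

A covariance matrix dominates the covariance of any linear projection, so $K\succeq(I+\hat F)(I+\hat F)\tp\succ0$. Let $K=LL\tp$ be the Cholesky factorization, and set $Q=L^{-1}(I+\hat F)$. Then $Q$ is a lower triangular contraction, predictable from $V_t$, with $Q_{ii}=1/L_{ii}$.

It remains to show that $L$ is close to $\kappa I$. First,
$$\tfrac1n\E\tr K=\frac{\|(I+F)Z^++G-G_t\|^2}{1-t}\le1+\|F\|^2+\frac\chi{1-t}=1+q+\frac{t\chi}{1-t}.$$
Second, $I(M_2;Y)\le I(M_2;Y|V_t)=h(Y|V_t)-h(Z^+)\le\frac12\E\log\det K$. Hence $\frac1n\sum_i\E\log L_{ii}^2\ge\log(1+s_2)$. Applying \eqref{eq:elem} to the diagonal entries of $L$ gives
$$\|L-\kappa I\|^2\le\tfrac1n\E\tr K-\kappa^2-\kappa^2\log\frac{1+s_2}{\kappa^2}\le\omega^2+\frac{t\chi}{1-t}.$$
The first bound in (b) now follows from $\kappa Q-(I+\hat F)=(\kappa I-L)Q$ and \eqref{eq:Fhat}. The second follows from Markov's inequality, because $Q_{ii}>2/\kappa$ implies $|L_{ii}-\kappa|>\kappa/2$.
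\end{proof}

\subsection*{Proof:}
Put $\rho=\rho^*$, $a=\rho\sqrt{P_2/P_1}$, $r=\sqrt{1-\rho^2}$, $\kappa=\kappa_2$ and $s=\kappa_1^2-1=P_1r^2$. The definition of $\rho^*$ reads $\kappa^2+(1+a)^2P_1=\kappa_1^2\kappa^2$. Also $(\kappa-r)^2-(\kappa r-1)^2=(\kappa^2-1)(1-r^2)=a^2s$. These two identities give
\begin{equation}\label{eq:oz}
1+a=r\kappa,\qquad\frac{\kappa-r}{a}=\kappa_1 .
\end{equation}
Suppose that $\Cone=\Ctwo$. By Theorem~\ref{thm:oz}, the pair $(\log\kappa_1,\log\kappa_2)$ lies in the capacity region. So there is a sequence of codes with $s_1\ge s-o(1)$ and $s_2\ge\kappa^2-1-o(1)$.

\subsubsection*{Structure of the Codes}
Lemma~\ref{lem:rates}(a) gives $\ip X{\bar X}=\ip X{X_2}\ge aP_1-o(1)$. By Cauchy--Schwarz, $\|\bar X\|^2\ge a^2P_1-o(1)$. Lemma~\ref{lem:rates}(c) gives $\|\bar X\|^2\le P_2-q\le P_2-s_2\le a^2P_1+o(1)$. Therefore
$$\|\bar X-aX\|\to0,\qquad q\to\kappa^2-1,\qquad s_2\to\kappa^2-1,\qquad\omega\to0 .$$
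Pass to a subsequence along which $\chi$ converges to some $\chi_\infty$.

Fix $t\in(0,1/2]$ and let $\eta=\sqrt{t\chi_\infty}$. For the rest of this section, $O(\eta)$ denotes a number, vector or matrix whose norm has limit superior at most $C\eta$ along the sequence, where $C$ depends only on $P_1$ and $P_2$.

Let $V=X+\sqrt t\,N$ and $V'=X+\sqrt t\,N'$, where $N,N'$ are standard Gaussian and $X,N,N'$ are independent. Let $Q$ and $Q'$ be the matrix of Lemma~\ref{lem:est} evaluated at $V$ and at $V'$. Then
\begin{equation}\label{eq:Q}
\kappa Q=I+F+O(\eta),\qquad\kappa Q'=I+F+O(\eta),\qquad\|Q\|^2=1-\chi_\infty/\kappa^2+O(\eta).
\end{equation}

\subsubsection*{A M\"obius Transform}
Let $S=I-rQ$ and $\Phi=S^{-1}(rI-Q)$, and define $S',\Phi'$ in the same way from $Q'$. The operator norms of $S$ and $S^{-1}$ are at most $1+r$ and $1/(1-r)$. Multiplying out shows that
\begin{align*}
I-\Phi\Phi\tp&=(1-r^2)\,S^{-1}(I-QQ\tp)(S^{-1})\tp,\\
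\Phi-\Phi'&=-(1-r^2)\,S^{-1}(Q-Q')(S')^{-1}.
\end{align*}
By the first identity, $\Phi$ is a contraction and $1-\|\Phi\|^2\ge\frac{1-r}{1+r}(1-\|Q\|^2)$. By the second identity and \eqref{eq:Q}, $\Phi-\Phi'=O(\eta)$.

Let $\Phi_0=\E[\Phi|X]$. Since $\Phi'-\Phi_0=\E[\Phi'-\Phi|X,V']$, we obtain
\begin{equation}\label{eq:Phi}
\Phi'=\Phi_0+O(\eta),\qquad\|\Phi_0\|^2\le1-c_0\chi_\infty+O(\eta),\qquad c_0=\frac{1-r}{(1+r)\kappa^2}.
\end{equation}

\subsubsection*{The Predictor}
Let $E=V-m(V)/a$, with $m$ as in the proof of Lemma~\ref{lem:est}. Part (a) of that lemma gives $E/\sqrt t=(I-F/a)N+O(\eta)$. The vector $N$ is independent of $(F,Q')$. So \eqref{eq:oz} and \eqref{eq:Q} give
$$E/\sqrt t=\frac\kappa a(rI-Q')N+O(\eta).$$
We filter $E$ with $H'=\diag(S')(S')^{-1}$, which is computed from the other observation. This matrix is lower triangular with unit diagonal, is predictable from $V'$, and has operator norm at most $(1+r)/(1-r)$. Define
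$$\hat X=V-H'E=m(V)/a-(H'-I)E .$$
The second expression shows that $\hat X$ is predictable from $(V,V')$.

By \eqref{eq:Q}, $\diag(S')=(1-r/\kappa)I+O(\eta)$. Using \eqref{eq:oz}, \eqref{eq:Phi} and the independence of $N$ from $(X,V')$, we find
$$H'E/\sqrt t=\frac\kappa a\diag(S')\Phi'N+O(\eta)=\kappa_1\Phi_0N+O(\eta).$$
Thus
$$\hat X=X+\sqrt t\,\big(AN+O(\eta)\big),\qquad A=I-\kappa_1\Phi_0 .$$
Since $\hat X_i-X_i$ is independent of $N_i$, we have $\ip{\hat X-X}N=0$, and hence $\ip AI=O(\eta)$. Expanding $\|I-A\|^2=\kappa_1^2\|\Phi_0\|^2$ now gives
\begin{equation}\label{eq:A}
\|A\|^2\le s-\kappa_1^2c_0\chi_\infty+O(\eta).
\end{equation}

\subsubsection*{The Contradiction}
Exchanging $V$ and $V'$ gives a second predictor $\hat X'=X+\sqrt t\,(AN'+O(\eta))$, with the same matrix $A$. The average $(V+V')/2$ is an observation of $X$ with noise variance $t/2$, and $V-V'$ is independent of this average and $X$. So Lemma~\ref{lem:rates}(b) applies at level $t/2$ to the predictor $\theta(\hat X+\hat X')/2$. Choose
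$$\theta=\Big(1+\frac{ts}{2P_1}\Big)^{-1}<1,$$
so that $\frac2t(1-\theta)^2P_1=\theta(1-\theta)s$. Since $A$ is a function of $X$, the lemma and \eqref{eq:A} give
$$s_1\le\frac2t(1-\theta)^2P_1+\theta^2\|A\|^2+O(\eta)\le\theta s-\theta^2\kappa_1^2c_0\chi_\infty+O(\eta).$$
In the limit along the sequence,
$$s\le\theta s-\theta^2\kappa_1^2c_0\chi_\infty+C\sqrt{t\chi_\infty}\qquad\text{for every }t\in(0,1/2].$$
If $\chi_\infty=0$, this is false because $\theta<1$ and $s>0$. If $\chi_\infty>0$, it is false for small $t$. Hence $\Cone<\Ctwo$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}
The achievability is an evaluation of Theorem~\ref{thm:ach}. The converse makes precise the conflict described at the end of Section~\ref{sec:ex}. We use a single filter to predict both $(I+F)Z$ and the residual of encoder~2, and show that the two gains cannot both be small.

\subsection*{Proof:}
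Let $\alpha=\sqrt{P_2/P_1}$ be fixed, and let $P_1\to\infty$. The equation defining $\rho^*$ gives $1-\rho^{*2}=\Theta(P_1^{-1/2})$. Hence
$$\kappa_k^2=\Theta(\sqrt{P_1}),\qquad\kappa_2/\kappa_1\to\alpha,\qquad\sigma(\rho^*)^2=(1+\alpha)^2P_1(1+o(1)).$$
For a constant $\delta>0$, let
$$\rho=\rho^*-\frac{\delta}{2\sqrt{P_1P_2}},\qquad u=1-\rho^2 .$$
Then $\sigma(\rho)^2=\kappa_1^2\kappa_2^2-\delta$, and so
$$\Ctwo-\log\sigma(\rho)=\frac{\delta}{\delta_0}\cdot\frac{1+o(1)}{8\sqrt{P_1P_2}},\qquad\text{where }\delta_0=\frac{(1+\alpha)^2}{4\alpha}.$$
It suffices to prove two statements. If $\delta>\delta_0$, then $\Cone\ge\log\sigma(\rho)$ for all large $P_1$. If $\Cone>\log\sigma(\rho)$ along a sequence $P_1\to\infty$, then $\delta\ge\delta_0$.

We have $1+P_1u=\kappa_1^2+\delta/\alpha+o(1)$ and $1+P_2u=\kappa_2^2+\alpha\delta+o(1)$. Therefore, for bounded $\Delta_1$ and $\Delta_2$,
\begin{equation}\label{eq:prod}
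(1+P_1u-\Delta_1)(1+P_2u-\Delta_2)-\sigma(\rho)^2=\kappa_1^2\big(2\alpha\delta-\alpha^2\Delta_1-\Delta_2+o(1)\big).
\end{equation}

\subsubsection*{Achievability}
In Theorem~\ref{thm:ach}, take $p=\lambda/\kappa_2$ with $\lambda=(\alpha-1)/2$. Then
$$\mu^2=1+P_2u-(1+\lambda)^2+o(1),\qquad\beta^2=\frac{P_1u}{\rho^2}+1-(1-\lambda/\alpha)^2+o(1),$$
and $\beta,\mu\to\infty$. The function $y\mapsto y(1+P_1)/(P_1+y)$ equals $(1+P_1)u$ at $y=P_1u/\rho^2$, and its derivative is $1+o(1)$ for $y=O(\sqrt{P_1})$. Hence
$$\frac{\beta^2(1+P_1)}{P_1+\beta^2}=1+P_1u-(1-\lambda/\alpha)^2+o(1).$$
Since $(\alpha-\lambda)^2+(1+\lambda)^2=(1+\alpha)^2/2=2\alpha\delta_0$, the right side of \eqref{eq:prod} is eventually positive when $\delta>\delta_0$. The minimum in \eqref{eq:ach} is then $\log\sigma(\rho)$.

\subsubsection*{Converse}
Suppose that $\Cone>\log\sigma(\rho)$ along a sequence $P_1\to\infty$. For each such $P_1$, choose a code with $(1+s_1)(1+s_2)\ge\sigma(\rho)^2$. We use the notation of Lemmas~\ref{lem:rates} and \ref{lem:est}, and put
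$$\kappa=\kappa_2,\qquad c=\rho/\alpha,\qquad\Delta_k=P_ku-s_k .$$
Fix $\tau\in(0,1)$. From here on, $O(\cdot)$ and $o(\cdot)$ refer to $P_1\to\infty$, and for vectors and matrices they refer to the norm $\|\cdot\|$. The implied constants may depend on $\alpha,\delta,\tau$, but not on the code or its length.

\subsubsection*{Step 1: Coarse Estimates}
Lemma~\ref{lem:rates}(a) gives $\ip X{X_2}\ge\rho\sqrt{P_1P_2}$. Let $b=X-c\bar X$. By Lemma~\ref{lem:rates}(c), and by Lemma~\ref{lem:rates}(b) with $t=1$ and $\hat X=cX_2$,
$$s_2\le q\le\|X_2-\rho\alpha X\|^2\le P_2u,\qquad s_1\le\|X-cX_2\|^2=\|b\|^2+c^2q\le P_1u .$$
Thus $\Delta_k\ge0$. Since $1+s_k\le\kappa_k^2+O(1)$ and $(1+s_1)(1+s_2)\ge\kappa_1^2\kappa_2^2-\delta$, we also have $\Delta_k=O(1)$. It follows that $q=\kappa^2+O(1)$ and $\omega=O(1)$. Moreover,
$$\|b\|^2\le P_1u-c^2q\le P_1u^2+c^2\Delta_2\le K_0$$
for a constant $K_0$ that does not depend on $\tau$.

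By Lemma~\ref{lem:est}(a), the vector $e_t=X-cm_t=b-cFZ_t-cG_t$ satisfies
\begin{equation}\label{eq:et}
\|e_t\|^2/t\le P_1u+(1/t-1)K_0-(1-t)c^2\chi .
\end{equation}
Taking $t=1/2$ and using $s_1\le\|e_t\|^2/t$, we get $\chi=O(1)$. Hence $\|F\|^2=\kappa^2+O(1)$.

\subsubsection*{Step 2: The Filter}
Apply Lemma~\ref{lem:est}(b) with $t=\tau$, so that $\zeta=O(1)$. In the matrix $Q$, set to zero every row with $|Q_{ii}|>2/\kappa$. Then set the diagonal to zero and divide by $1+2/\kappa$. The resulting matrix $T$ is a strictly lower triangular contraction, predictable from $V_\tau$.

The strictly lower triangular part of $\kappa Q$ is within $\zeta$ of $F$. Each row of $Q$ has length at most one, so deleting the rows changes this part by at most $2\zeta$. The division changes it by at most $2$. Thus $\kappa T=F+O(1)$.

Let $T_0=\E[T|X]$, which is also a strictly lower triangular contraction. Then $\kappa T_0=F+O(1)$, and so
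\begin{equation}\label{eq:T}
T-T_0=O(1/\kappa),\qquad(T-T_0)F=O(1),\qquad\ip FT=\ip F{T_0}=\kappa+O(1).
\end{equation}
For the middle estimate, write $F=\kappa T_0+(F-\kappa T_0)$ and use that $T-T_0$ has operator norm at most $2$. Define
$$\Lambda=\ip F{T_0F}/\kappa,\qquad x=(1+\alpha)/2 .$$

\subsubsection*{Step 3: The Rate of Encoder 2}
We have $Z+D=(I+F)Z+G$, and $T_0(I+F)$ has zero trace. Hence
$$\ip{Z+D}{T_0(Z+D)}=\ip F{T_0(I+F)}+\ip G{T_0G}=\kappa(1+\Lambda)+O(1).$$
Also $\|T_0(Z+D)\|^2\le1+q=\kappa^2+O(1)$. Lemma~\ref{lem:rates}(c) with $A=xT_0/\kappa$, together with $q\le P_2u$, gives
\begin{equation}\label{eq:D2}
\Delta_2\ge2x(1+\Lambda)-x^2-o(1).
\end{equation}

\subsubsection*{Step 4: Dependence of the Filter on the Noise}
A predictor of $X$ must use $T$ rather than $T_0$. Although $T-T_0$ is small, it depends on $Z_\tau$, so its action on $Z_\tau$ needs a separate argument. We claim that
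\begin{equation}\label{eq:key}
T\tp FZ_\tau=\kappa Z_\tau+O(\sqrt\kappa).
\end{equation}

In this step write $V=V_\tau$. Let $U_i=\E[X_i|V^{i-1}]$, $\varepsilon=X-U$, $\nu_i^2=\Var(V_i|V^{i-1})$ and $\Sigma=\diag(\nu_1,\dots,\nu_n)$. By Lemma~\ref{lem:rates}(b) and \eqref{eq:et},
$$\tau s_1\le\|\varepsilon\|^2\le\|e_\tau\|^2\le\tau s_1+O(1).$$
The orthogonality principle gives $\|e_\tau-\varepsilon\|^2=\|e_\tau\|^2-\|\varepsilon\|^2=O(1)$. Hence
\begin{equation}\label{eq:eps}
\varepsilon=-cFZ_\tau+O(1).
\end{equation}
We also have $\frac1n\sum_i\E\nu_i^2/\tau=1+\|\varepsilon\|^2/\tau=\kappa_1^2+O(1)$ and $1+s_1=\kappa_1^2+O(1)$. So \eqref{eq:elem} and the first claim of Lemma~\ref{lem:rates}(b) give $\Sigma=\sqrt\tau\kappa_1I+O(1)$. With \eqref{eq:T}, this yields
\begin{equation}\label{eq:Sig}
\Sigma(T-T_0)=O(1).
\end{equation}

Define a strictly lower triangular matrix $\Gamma$ by
$$\Gamma_{ij}=\E[\varepsilon_iZ_{\tau,j}|V^{i-1}]=-\Cov(X_i,X_j|V^{i-1}),\qquad j<i .$$
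We need three facts about $\Gamma$.
\begin{itemize}
\item[(i)] $\ip\varepsilon{TZ_\tau}=\ip\Gamma T$. This holds because $T$ is predictable from $V$.
\item[(ii)] $\ip\varepsilon{T_0Z_\tau}=\ip\Gamma{T_0}$. Since $X$ takes finitely many values, $U_i$ is a smooth function of $V^{i-1}$ with bounded derivatives. Differentiating Bayes' formula gives $\tau\,\partial U_i/\partial V_j=-\Gamma_{ij}$, which is the identity of \cite{HN71}. Gaussian integration by parts then gives
$$\E[\varepsilon_iZ_{\tau,j}|X]=-\E[U_iZ_{\tau,j}|X]=\E[\Gamma_{ij}|X].$$
The claim follows because $T_0$ is a function of $X$.
\item[(iii)] $\|\Sigma^{-1}\Gamma\|\le1$. For $i>j$, let $d_{ij}=\E[X_j|V^i]-\E[X_j|V^{i-1}]$. Then $\Cov(d_{ij},V_i|V^{i-1})=-\Gamma_{ij}$. By Cauchy--Schwarz, $\Gamma_{ij}^2/\nu_i^2\le\E[d_{ij}^2|V^{i-1}]$. For fixed $j$, the $d_{ij}$ are martingale differences, so
$$\sum_{i>j}\E d_{ij}^2\le\E\Var(X_j|V^j)\le\E(X_j-V_j)^2=\tau .$$
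Averaging over $j$ gives the claim.
\end{itemize}
These facts and \eqref{eq:Sig} give
$$\ip\varepsilon{(T-T_0)Z_\tau}=\ip{\Sigma^{-1}\Gamma}{\Sigma(T-T_0)}=O(1).$$
Since $\|(T-T_0)Z_\tau\|\le2$, we may replace $\varepsilon$ here by $-cFZ_\tau$, using \eqref{eq:eps}. Thus $\ip{FZ_\tau}{TZ_\tau}=\tau\ip F{T_0}+O(1)=\tau\kappa+O(1)$. As $T$ is a contraction,
$$\|T\tp FZ_\tau-\kappa Z_\tau\|^2\le\tau\|F\|^2-2\kappa\ip{FZ_\tau}{TZ_\tau}+\tau\kappa^2=O(\kappa).$$
This proves \eqref{eq:key}.

\subsubsection*{Step 5: The Rate of Encoder 1}
We predict $X$ from $V_t$ with $t=\tau^2$. The vector $\tilde Z=Z_t-\tau Z_\tau$ is independent of $(X,Z_\tau)$ and has covariance $t(1-\tau)I$. Combine the residuals at the two noise levels as
$$\tilde E=(V_t-cm_t)-\tau(V_\tau-cm_\tau)=(I-cF)\tilde Z+y,\qquad y=(1-\tau)b-cG_t+c\tau G_\tau .$$
By Step~1 and Lemma~\ref{lem:est}(a), $y=O(1)$ and $\ip y{Z_t}=0$. Since $\tilde Z$ is independent of $(T,T_0,F)$, the estimates \eqref{eq:T} give
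\begin{equation}\label{eq:TE}
T\tilde E=T_0(I-cF)\tilde Z+O(1).
\end{equation}

Let $g=\E[T\tilde E|X,Z_t]$. The vector $T\tilde E$ is predictable from $(V_t,V_\tau)$, and $V_\tau-V_t$ is independent of $(X,Z_t)$. So $g$ is predictable from $V_t$. By \eqref{eq:TE}, $g=(1-\tau)T_0(I-cF)Z_t+O(1)$. Hence
\begin{equation}\label{eq:g}
\|g\|\le(1-\tau)\sqrt t\,c\kappa+O(1).
\end{equation}

Since $e_t$ is a function of $(X,Z_t)$,
$$\ip{e_t}g=\ip{e_t}{T\tilde E}=\ip{b-cG_t}{T\tilde E}-c\,\ip{FZ_t}{T(I-cF)\tilde Z}-c\,\ip{T\tp FZ_t}y .$$
We evaluate the three inner products on the right.
\begin{itemize}
\item[-] The first is $O(1)$. Indeed, $b-cG_t=O(1)$, and it is orthogonal to the main term of \eqref{eq:TE}.
\item[-] For the second, write $Z_t=\tilde Z+\tau Z_\tau$. Since $\tilde Z$ is centered and independent of $(X,Z_\tau)$, the inner product equals
$$t(1-\tau)\ip F{T_0(I-cF)}=t(1-\tau)\kappa(1-c\Lambda)+O(1).$$
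\item[-] For the third, \eqref{eq:T} gives $\|T\tp F-\kappa I\|^2\le\|F\|^2-2\kappa\ip FT+\kappa^2=O(\kappa)$. By independence, $T\tp F\tilde Z=\kappa\tilde Z+O(\sqrt\kappa)$. Together with \eqref{eq:key}, this gives $T\tp FZ_t=\kappa Z_t+O(\sqrt\kappa)$. Since $\ip{Z_t}y=0$, the third inner product is $O(\sqrt\kappa)$.
\end{itemize}
Therefore
\begin{equation}\label{eq:eg}
\ip{e_t}g=-c\,t(1-\tau)\kappa(1-c\Lambda)+O(\sqrt\kappa).
\end{equation}

Now apply Lemma~\ref{lem:rates}(b) to the predictor
$$\hat X=cm_t-\frac{x}{(1-\tau)\kappa}\,g .$$
By \eqref{eq:et}, \eqref{eq:g} and \eqref{eq:eg},
\begin{equation}\label{eq:D1}
\Delta_1\ge2xc(1-c\Lambda)-x^2c^2-(\tau^{-2}-1)K_0-o(1).
\end{equation}

\subsubsection*{Step 6: Combining the Bounds}
Divide \eqref{eq:D1} by $c^2$ and add \eqref{eq:D2}. The terms in $\Lambda$ cancel exactly. Since $c\to1/\alpha$ and $\Delta_1=O(1)$,
$$\liminf\,(\alpha^2\Delta_1+\Delta_2)\ge2x(1+\alpha)-2x^2-\alpha^2(\tau^{-2}-1)K_0 .$$
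Neither the left side nor $K_0$ depends on $\tau$. Letting $\tau\to1$, the right side tends to $(1+\alpha)^2/2=2\alpha\delta_0$.

On the other hand, the left side of \eqref{eq:prod} is nonnegative by the choice of the codes. So $\limsup\,(\alpha^2\Delta_1+\Delta_2)\le2\alpha\delta$. Hence $\delta\ge\delta_0$, as required.\hfill\IEEEQED

\section{Concluding Remarks and Some Open Problems}\label{sec:conc}
Removing one feedback link from the Gaussian MAC lowers its sum capacity at all powers. At high power the loss is asymptotic to $1/(8\sqrt{P_1P_2})$ nats, and our scheme attains this value.

The exact value of $\Cone$ at fixed powers remains open, as does the full capacity region. We do not claim that \eqref{eq:ach} is tight at fixed powers, and the proof of Theorem~\ref{thm:strict} does not give an explicit gap. It would also be interesting to find the order of the gap at low power. Finally, Lapidoth and Wigger \cite{LW10} showed that Ozarow's region is approached as the noise on the feedback links vanishes. If one link is perfect and the other is noisy, is the sum capacity still strictly below $\Ctwo$? Our proof does not cover this case, because it uses the independence of $X_1^n$ and the channel noise.

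\begin{thebibliography}{99}
\bibitem{Oza84} L.~H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.
\bibitem{CL81} T.~M. Cover and C.~S.~K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~3, 1981.
\bibitem{Car82} A.~B. Carleial, ``Multiple-access channels with different generalized feedback signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.
\bibitem{WM83} F.~M.~J. Willems and E.~C. van der Meulen, ``Partial feedback for the discrete memoryless multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~2, 1983.
\bibitem{vdM87} E.~C. van der Meulen, ``Capacity theorems for multiple-access channels with feedback,'' 1987; see the account in \cite{LW10}.
\bibitem{LW10} A.~Lapidoth and M.~Wigger, ``On the AWGN MAC with imperfect feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010; arXiv:0902.0947.
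\bibitem{KOP15} R.~Kolte, A.~\"Ozg\"ur, and H.~Permuter, ``Cooperative binning for semideterministic channels,'' arXiv:1508.05149, 2015.
\bibitem{SK66} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.
\bibitem{WMS83} F.~M.~J. Willems, E.~C. van der Meulen, and J.~P.~M. Schalkwijk, ``A coding scheme for the additive white Gaussian noise multiple access channel with semi-feedback,'' 1983; see the account in \cite{LW10}.
\bibitem{GK06} M.~Gastpar and G.~Kramer, ``On cooperation via noisy feedback,'' in \emph{Proc. Int. Zurich Seminar on Communications}, 2006.
\bibitem{TU11} R.~Tandon and S.~Ulukus, ``Dependence balance based outer bounds for Gaussian networks with cooperation and feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~7, 2011; arXiv:0812.1857.
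\bibitem{HW89} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{GoK} A.~Gohari and G.~Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
\bibitem{KEL23} O.~Kosut, M.~Effros, and M.~Langberg, ``Perfect vs. independent feedback in the multiple-access channel,'' arXiv:2305.06340, 2023.
\bibitem{KLE25} O.~Kosut, M.~Langberg, and M.~Effros, ``Switched feedback for the multiple-access channel,'' arXiv:2501.14064, 2025.
\bibitem{GPSO17} I.~B. Gattegno, H.~H. Permuter, S.~Shamai, and A.~\"Ozg\"ur, ``Cooperative binning for semi-deterministic channels with non-causal state information,'' arXiv:1703.08099, 2017.
\bibitem{CW98} B.~Chen and G.~W. Wornell, ``Analog error-correcting codes based on chaotic dynamical systems,'' \emph{IEEE Trans. Commun.}, vol.~46, no.~7, 1998.
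\bibitem{BS17} A.~Ben-Yishai and O.~Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.
\bibitem{GN22} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.
\bibitem{Jan97} S.~Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{HN71} C.~Hatsell and L.~Nolte, ``Some geometric properties of the likelihood ratio,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, no.~5, 1971.
\end{thebibliography}

\end{document}
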